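\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\e}{\mathrm{e}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Rr}{\mathbb{R}}

\allowdisplaybreaks[4]

\begin{document}

\title{How many parameters does a generalized entropy need? \\
A minimal entropy for black hole and cosmological horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a three-parameter horizon entropy that has the Tsallis, R\'enyi, Sharma-Mittal, Barrow, Kaniadakis, and Loop Quantum Gravity entropies among its limits, and we prove that no closed-form expression with two parameters can do the same. Three parameters still suffice if the entropy must remain finite when the Hubble rate vanishes. These results disprove two conjectures, which put the minimal numbers at four and five, respectively. The method also gives the exact minimum for several larger lists of entropies.
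\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

For half a century, the proportionality between the entropy of a black hole and the area of its horizon \cite{Bekenstein,Hawking} has guided the search for a statistical description of gravity. It has also been questioned. Long-range interactions, relativistic kinetic theory, and quantum geometry each suggest a deformation of the area law, and they have led to the Tsallis \cite{TsallisCirto}, R\'enyi \cite{Czinner}, Sharma-Mittal \cite{Jahromi}, Barrow \cite{Barrow}, Kaniadakis \cite{Kaniadakis}, and Loop Quantum Gravity \cite{Majhi} horizon entropies. When assigned to the cosmological horizon, each of these modifies the Friedmann equations (see \cite{Review2026} for a review). It is therefore useful to have one formula that contains them all, with as few parameters as possible.

Nojiri, Odintsov, and Faraoni \cite{NOF} found such a formula with six parameters. They also gave a three-parameter formula, which misses the Kaniadakis entropy. Nojiri, Odintsov, and Paul \cite{NOP} then recovered all six entropies with four parameters, and conjectured that four is the minimum. Odintsov and Paul \cite{OP} asked in addition that the entropy be non-singular, that is, finite when the Hubble rate vanishes and the horizon area diverges. They achieved this with five parameters, and conjectured that five is the minimum. These are Conjectures~I and~II of Ref.~\cite{OPreview}. The two numbers have since been quoted as the minimal ones \cite{NOPreview,Elizalde}, and both entropies are in current use \cite{Elizalde,Chen}. We know of no earlier proof of a lower bound for either problem.

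Here we show that both conjectures are false, and that the minimum is exactly three in both cases. Explicit entropies give the upper bound. The lower bound is more delicate because the known entropies are allowed to appear as singular limits, in which parameters vanish or diverge at correlated rates. We control all such limits at once using the dimension theory of o-minimal geometry. The argument also identifies a stronger problem for which the four-parameter entropy of Ref.~\cite{NOP} is optimal.

Section~\ref{sec:2} recalls the known entropies and presents the new ones. The lower bound is derived in Sec.~\ref{sec:3}, and Sec.~\ref{sec:4} determines the exact minimum for several lists of entropies. Black holes and cosmology are discussed briefly in Secs.~\ref{sec:5} and~\ref{sec:6}. We work in natural units, keeping Newton's constant $G$ explicit.

\section{Three-parameter generalizations of known entropies}
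\label{sec:2}

All the entropies considered here are functions of the Bekenstein-Hawking entropy
\begin{equation}
\cS=\frac{A}{4G}>0\,,
\end{equation}
where $A$ is the horizon area. A prime denotes $d/d\cS$. The two conjectures concern the following list \cite{NOP,OP}.

\begin{itemize}

\item The Tsallis entropy is
\begin{equation}
\label{T}
\cS_\mathrm{T}=c\,\cS^{\delta}\,,\qquad c,\delta>0\,,
\end{equation}
where $c=(A_0/4G)^{1-\delta}$ and $A_0$ is a reference area. The Barrow entropy is the case $c=1$, $\delta=1+\Delta/2$.

\item The R\'enyi entropy is
\begin{equation}
\label{R}
\cS_\mathrm{R}=\frac{1}{\alpha}\ln\left(1+\alpha\cS\right)\,,\qquad \alpha>0\,.
\end{equation}

\item The Sharma-Mittal entropy is
\begin{equation}
\label{SM}
\cS_\mathrm{SM}=\frac{1}{R}\left[\left(1+\delta\,\cS\right)^{R/\delta}-1\right]\,,\qquad \delta>0\,.
\end{equation}
Reference~\cite{NOF} uses a variant with $\cS_\mathrm{T}$ in place of $\cS$, which we treat in Sec.~\ref{sec:4}.

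\item The Kaniadakis entropy is
\begin{equation}
\label{K}
\cS_\mathrm{K}=\frac{1}{K}\sinh\left(K\cS\right)\,,\qquad K>0\,.
\end{equation}

\item The Loop Quantum Gravity entropy is
\begin{equation}
\label{LQG}
\cS_q=\frac{1}{1-q}\left[\e^{(1-q)\Lambda_0\cS}-1\right]\,,
\end{equation}
where $\Lambda_0>0$ is fixed by the Barbero-Immirzi parameter. The reductions displayed in Refs.~\cite{NOF,NOP,OP} use the standard value $\Lambda_0=1$. We use it in this section and allow any $\Lambda_0$ in Sec.~\ref{sec:4}.

\end{itemize}

The constants $R$ and $q$ are real, with $R=0$ and $q=1$ understood by continuity. Following Ref.~\cite{NOF}, we ask a generalized entropy to have four properties:

\begin{enumerate}
\item {\it Generalized third law:} it tends to zero as $\cS\to0$.
\item {\it Monotonicity:} its derivative with respect to $\cS$ is positive.
\item {\it Positivity:} it is positive for $\cS>0$, as follows from the first two properties.
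\item {\it Bekenstein-Hawking limit:} it has $\cS$ as a special or limiting case.
\end{enumerate}

Such an entropy is non-singular in the sense of Ref.~\cite{OP} precisely when, for each value of its parameters, it is a bounded function of $\cS$. The four-parameter entropy of Ref.~\cite{NOP} is
\begin{equation}
\label{S4}
\cS_4=\frac{1}{\gamma}\left[\left(1+\frac{\alpha_+}{\beta}\,\cS\right)^{\beta}-\left(1+\frac{\alpha_-}{\beta}\,\cS\right)^{-\beta}\right]\,,
\end{equation}
and the five-parameter one follows from it by replacing each $\alpha_\pm\cS/\beta$ with $\epsilon^{-1}\tanh(\epsilon\alpha_\pm\cS/\beta)$.

We propose instead the entropy
\begin{equation}
\label{star}
\cS_\star(\alpha,\sigma,\lambda)=\frac{\lambda}{\sigma}\left[\left(1+\alpha\cS\right)^{\sigma/\alpha}-1\right]
+\frac{1-\lambda}{\sigma}\left[1-\left(1+\alpha\cS\right)^{-\sigma/\alpha}\right]\,,
\end{equation}
with three positive parameters. The weight $\lambda$ may exceed unity. In terms of $u=\alpha^{-1}\ln(1+\alpha\cS)$, this entropy reads
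\begin{equation}
\label{staru}
\cS_\star=\frac{\sinh(\sigma u)+(2\lambda-1)\left[\cosh(\sigma u)-1\right]}{\sigma}\,.
\end{equation}
As a function of $u$, Eq.~(\ref{staru}) belongs to the class that Tempesta built from finite-difference operators \cite{Tempesta1}. The idea of composing such a function with a R\'enyi entropy underlies his $Z$-entropies of probability distributions \cite{Tempesta2}. What matters here is that this particular composition has every entry of the list as a limit, including the power laws~(\ref{T}).

\begin{itemize}

\item For $\alpha=\delta$, the choice $\lambda=1$ gives the Sharma-Mittal entropy~(\ref{SM}) with $R=\sigma$, and $\lambda\to0$ gives it with $R=-\sigma$.

\item For $\sigma\to0$, Eq.~(\ref{staru}) tends to $u$, which is the R\'enyi entropy~(\ref{R}).

\item For $\alpha\to0$ we have $u\to\cS$. With $\lambda=1/2$ and $\sigma=K$, Eq.~(\ref{staru}) then becomes the Kaniadakis entropy~(\ref{K}).

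\item In the same limit, $\lambda=1$ gives the Loop Quantum Gravity entropy~(\ref{LQG}) with $1-q=\sigma$, and $\lambda\to0$ gives it with $1-q=-\sigma$.

\item Finally, fix any $c,\delta>0$ and set
\begin{equation}
\label{path}
\sigma=\delta\,\alpha\,,\qquad \lambda=c\,\delta\,\alpha^{1-\delta}\,.
\end{equation}
Then $\lambda/\sigma=c\,\alpha^{-\delta}$, and Eq.~(\ref{star}) becomes
\begin{equation}
\label{Tlimit}
\cS_\star=c\left(\cS+\frac{1}{\alpha}\right)^{\delta}-\frac{c}{\alpha^{\delta}}
+\left(\frac{1}{\delta\alpha}-\frac{c}{\alpha^{\delta}}\right)\left[1-(1+\alpha\cS)^{-\delta}\right]\,.
\end{equation}
The square bracket lies between $0$ and $1$, so $\cS_\star\to c\,\cS^\delta$ as $\alpha\to\infty$. This gives the Barrow entropy, and the Tsallis entropy with arbitrary exponent and reference area.

\end{itemize}

The last limit shows where a parameter is saved. In Ref.~\cite{NOP}, the overall factor $\gamma$ absorbs the diverging or vanishing coefficient of $\cS^\delta$. In Eq.~(\ref{star}) this is done by $\lambda$, which is needed anyway to pass from the Sharma-Mittal to the Kaniadakis entropy.

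The four properties are easily verified. The function $\cS_\star$ vanishes at $\cS=0$ and equals $\cS$ when $\lambda=1$ and $\sigma=\alpha$. Its derivative
\begin{equation}
\label{der}
\cS_\star'=\lambda(1+\alpha\cS)^{\sigma/\alpha-1}+(1-\lambda)(1+\alpha\cS)^{-\sigma/\alpha-1}
=\frac{\e^{-\sigma u}+2\lambda\sinh(\sigma u)}{1+\alpha\cS}
\end{equation}
is positive for every $\lambda\geq0$. Thus $\cS_\star$ is a counterexample to Conjecture~I.

To make the entropy non-singular we borrow the hyperbolic tangent from Ref.~\cite{OP}, but tie its scale to the other parameters:
\begin{equation}
\label{ns}
\cS_\mathrm{ns}(\alpha,\sigma,\mu)=\frac{1}{\epsilon}\tanh\left[\epsilon\,\cS_\star(\alpha,\sigma,\mu^2)\right]\,,
\qquad
\epsilon\equiv\frac{\mu(1+\mu)\,\alpha}{(1+\alpha)^2}\,,
\end{equation}
where $\alpha,\sigma>0$ and $\mu>-1$. The function $\epsilon^{-1}\tanh(\epsilon y)$ is analytic for all real $(\epsilon,y)$ and equals $y$ at $\epsilon=0$. It vanishes at $y=0$ and has a positive $y$-derivative, so $\cS_\mathrm{ns}$ has properties 1--3. Moreover, $\cS_\mathrm{ns}$ is bounded by $1/|\epsilon|$ if $\mu\neq0$, and by $1/\sigma$ if $\mu=0$.

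Since $|\epsilon^{-1}\tanh(\epsilon y)-y|\leq\epsilon^2|y|^3/3$, the limits of $\cS_\star$ survive provided that they can be taken with $\epsilon\to0$. This is the case for each entry of the list.

\begin{itemize}
\item The Sharma-Mittal entropy is obtained as $\mu\to-1$ if $R>0$, and at $\mu=0$ if $R<0$. The first case includes $\cS$ itself. The R\'enyi entropy follows from $\mu=0$ and $\sigma\to0$.
\item The Kaniadakis and Loop Quantum Gravity entropies are obtained as $\alpha\to0$, with $\mu=1/\sqrt2$ for the former and $\mu=1$ or $0$ for the latter.
\item Along the path~(\ref{path}), with $\mu=\sqrt{\lambda}$, we have
\begin{equation}
0<\epsilon\leq\frac{\mu+\mu^2}{\alpha}=\sqrt{c\delta}\,\alpha^{-(1+\delta)/2}+c\delta\,\alpha^{-\delta}\to0\,,
\end{equation}
so the Tsallis and Barrow entropies are recovered as well.
\end{itemize}

Hence $\cS_\mathrm{ns}$ is a counterexample to Conjecture~II, with two parameters fewer than the conjectured minimum.

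\section{Lower bound on the number of parameters}
\label{sec:3}

A lower bound requires a definition of what is being counted. We call a function $F(\cS;\theta)$ a {\it closed-form family with $n$ parameters} if it satisfies two conditions:

\begin{enumerate}
\item[(a)] {\it Single formula:} $\theta$ ranges over a connected open set $\Theta\subset\Rr^n$, and $F$ is real-analytic on $(0,\infty)\times\Theta$.
\item[(b)] {\it Tameness:} the graph of $F$ is definable in a fixed o-minimal structure on the real field containing the exponential function.
\end{enumerate}

By Wilkie's theorem \cite{Wilkie}, condition (b) covers every expression built from finitely many arithmetic operations, exponentials, and logarithms, on a domain specified by finitely many inequalities between such expressions. Real powers and hyperbolic functions are included. All the entropies of Sec.~\ref{sec:2} and of Refs.~\cite{NOF,NOP,OP} are closed-form families.

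We say that $F$ {\it reproduces} a function $h$ if, for any finite set of values of $\cS$ and any tolerance, some member $F(\,\cdot\,;\theta)$ agrees with $h$ at those values within that tolerance. This weak requirement allows special values, boundary values, correlated limits, and successive limits of the parameters.

Without conditions of the kind (a) and (b), the count would be meaningless. If $\Theta$ could be disconnected, one could put each known entropy on its own piece of the plane and call the list itself a two-parameter entropy. If (b) were dropped, one could substitute for $(\alpha,\sigma,\lambda)$ in Eq.~(\ref{star}) the three functions
\begin{equation}
\frac{1+\sin\omega t+\e^{-t}}{1-\sin\omega t+\e^{-t}}\,,\qquad \omega=1,\ \sqrt2,\ \sqrt3\,.
\end{equation}
By Kronecker's theorem this curve is dense in the positive octant, so the single parameter $t$ would reproduce the whole list.

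We use the following standard facts about definable sets \cite[Chaps.~3 and~4]{vdD}. Definability is preserved by Boolean operations, closures, images and preimages under definable maps, and differentiation. Every nonempty definable set has an integer dimension, which is monotonic under inclusion and has these properties:

\begin{enumerate}
\item[(i)] A definable map does not increase dimension, and an injective one preserves it. A definable subset of $\Rr^d$ has dimension $d$ if it has interior points. Otherwise it has smaller dimension and measure zero.
\item[(ii)] If $X$ is nonempty and definable, then $\dim(\overline{X}\setminus X)<\dim X$. In particular, $\dim\overline X=\dim X$.
\item[(iii)] A discrete definable set is finite. In a definable family of sets, the cardinalities of the finite members are uniformly bounded.
\end{enumerate}

The principle that the limits of a definable family add only a set of lower dimension is known in o-minimal geometry \cite{vdDlimits}. We derive the version that we need directly from (i)--(iii).

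Call the parameters $p=(p_1,\dots,p_d)$ of a family $f(\cS;p)$ {\it essential} at $\bar p$ if the $d$ functions $\partial f/\partial p_i$, evaluated at $\bar p$, are linearly independent functions of $\cS$. Our claim is the following.

\begin{quote}
{\bf Lower bound.} {\it Let $f(\cS;p)$ be a closed-form family whose $d$ parameters are essential at $\bar p$. Suppose that its members satisfy $D[y]=0$, where $D$ is a polynomial in $\cS,y,y',\dots,y^{(k)}$ that does not depend on $p$. Let $h$ be analytic for $\cS>0$, with $D[h]\not\equiv0$. Then any closed-form family that reproduces $h$, and $f(\,\cdot\,;p)$ for all $p$ near $\bar p$, has at least $d+1$ parameters.}
\end{quote}

Let $F$ be such a family, with $n$ parameters. The proof has four steps.

\begin{enumerate}

\item {\it We have $n\geq d$.} By linear independence, there are values $\cS_1,\dots,\cS_d$ for which the matrix $\partial f(\cS_j;\bar p)/\partial p_i$ is invertible. Extend them to a sequence $\cS_1,\cS_2,\dots$ that is dense in $(0,\infty)$. For $m\geq d$, define
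\begin{equation}
\Psi_m(p)=\big(f(\cS_1;p),\dots,f(\cS_m;p)\big)\,,\qquad
\Phi_m(\theta)=\big(F(\cS_1;\theta),\dots,F(\cS_m;\theta)\big)\,,
\end{equation}
and let $X_m=\Phi_m(\Theta)$. Choose an open box $P$ around $\bar p$ so small that $\Psi_d$ is a diffeomorphism of $P$ onto its image and that $F$ reproduces $f(\,\cdot\,;p)$ for all $p\in P$. Then each $\Psi_m$ is injective on $P$, and $\Psi_m(P)\subset\overline{X_m}$. Facts (i) and (ii) give
\begin{equation}
d=\dim\Psi_m(P)\leq\dim\overline{X_m}=\dim X_m\leq n\,.
\end{equation}
From now on we suppose that $n=d$ and seek a contradiction.

\item {\it Almost every $f(\,\cdot\,;p)$ with $p\in P$ is a member of $F$, and not merely a limit.} The set
\begin{equation}
N_m=\{p\in P:\ \Psi_m(p)\notin X_m\}
\end{equation}
is definable, and $\Psi_m$ maps it injectively into $\overline{X_m}\setminus X_m$. Its dimension is therefore smaller than $d$, and it has measure zero. By Sard's theorem, the set $N_*$ of those $p\in P$ for which $\Psi_d(p)$ is a critical value of $\Phi_d$ also has measure zero.

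Take $p\in P$ outside $N_*$ and all the $N_m$. The fiber $\Phi_d^{-1}(\Psi_d(p))$ is discrete by the inverse function theorem, and hence finite by (iii). The sets $\Phi_m^{-1}(\Psi_m(p))$, $m\geq d$, form a decreasing sequence of nonempty subsets of this finite set, so they have a common point $\theta$. The continuous functions $F(\,\cdot\,;\theta)$ and $f(\,\cdot\,;p)$ agree on a dense set, and are therefore equal.

\item {\it Every member of $F$ satisfies $D[y]=0$.} Let $Z$ be the set of those $\theta$ for which $F(\,\cdot\,;\theta)=f(\,\cdot\,;p)$ with some $p\in P$. By step 2, $\Phi_d(Z)$ contains almost all of the open set $\Psi_d(P)$. A smooth map from an open subset of $\Rr^d$ to $\Rr^d$ sends null sets to null sets, so $Z$ is not a null set.

For each fixed $\cS$, the function $\theta\mapsto D[F](\cS;\theta)$ is analytic on the connected set $\Theta$ and vanishes on $Z$. The zero set of a nonzero analytic function has measure zero. Hence $D[F]$ vanishes identically.

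\item {\it The equation passes to the limit $h$.} Since $F$ reproduces $h$, there is a sequence $y_j=F(\,\cdot\,;\theta_j)$ that converges to $h$ at every positive rational $\cS$. We must show that the derivatives also converge on some interval.

By analyticity and (iii), there is an integer $L$, independent of $j$, such that each of the $k$ functions $y_j'',\dots,y_j^{(k+1)}$ either vanishes identically or has at most $L$ zeros. For each $j$, at least one of the $kL+1$ intervals $(1,2),(2,3),\dots,(kL+1,kL+2)$ therefore contains no isolated zero of any of them. After passing to a subsequence, we may take this interval $J$ to be the same for all $j$. On $J$, each of $y_j,y_j',\dots,y_j^{(k-1)}$ is either convex or concave.

Suppose that $y_j^{(l)}\to h^{(l)}$ at the rational points of $J$ for some $l<k$, as is true for $l=0$. Take a rational $\cS\in J$ and a small rational $t>0$. By convexity or concavity, $y_j^{(l+1)}(\cS)$ lies between
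\begin{equation}
\frac{y_j^{(l)}(\cS)-y_j^{(l)}(\cS-t)}{t}
\qquad\mbox{and}\qquad
\frac{y_j^{(l)}(\cS+t)-y_j^{(l)}(\cS)}{t}\,.
\end{equation}
Letting first $j\to\infty$ and then $t\to0$, we find $y_j^{(l+1)}(\cS)\to h^{(l+1)}(\cS)$. By induction, all derivatives up to order $k$ converge at the rational points of $J$. Step 3 then gives $D[h]=0$ at these points, and analyticity gives $D[h]\equiv0$. This contradicts the hypothesis and completes the proof.

\end{enumerate}

We now apply the bound with $f=\cS_\mathrm{SM}$ and $h=\cS_\mathrm{K}$. The Sharma-Mittal entropy has the expansion
\begin{equation}
\cS_\mathrm{SM}=\cS+\frac{b_2}{2}\,\cS^2+\frac{b_3}{6}\,\cS^3+\cdots\,,\qquad
b_2=R-\delta\,,\quad b_3=(R-\delta)(R-2\delta)\,,
\end{equation}
and
\begin{equation}
\label{jac}
\frac{\partial(b_2,b_3)}{\partial(R,\delta)}=\delta-R\,.
\end{equation}
Its two parameters are thus essential wherever $R\neq\delta$. There the ratio $\cS_\mathrm{SM}'/\cS_\mathrm{SM}''=(1+\delta\cS)/(R-\delta)$ is an affine function of $\cS$. Hence every Sharma-Mittal entropy is annihilated by
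\begin{equation}
\label{D}
D[y]\equiv2y'\,(y''')^2-(y'')^2\,y'''-y'\,y''\,y''''\,,
\end{equation}
which equals $(y'')^3\,(y'/y'')''$ wherever $y''\neq0$. For the Kaniadakis entropy, on the other hand,
\begin{equation}
\label{DK}
D[\cS_\mathrm{K}]=2K^4\cosh(K\cS)\neq0\,.
\end{equation}
We conclude that {\it a closed-form family that reproduces the Sharma-Mittal entropies for an open set of $(R,\delta)$, and even one Kaniadakis entropy, has at least three parameters.} The entropies~(\ref{star}) and~(\ref{ns}) are therefore minimal.

\section{Exact minimum for larger lists of entropies}
\label{sec:4}

One may wish to leave $\Lambda_0$ free in Eq.~(\ref{LQG}), or to add further entropies to the list. The lower bound has a general counterpart that covers these cases.

\begin{quote}
{\bf Upper bound.} {\it Let $f_1,\dots,f_r$ be closed-form families with properties 1--4, each having at most $d\geq1$ parameters that range independently over open intervals. Then there is a non-singular closed-form family with $d+1$ parameters and properties 1--4 that reproduces all their members.}
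\end{quote}

After reparametrizing with exponentials or hyperbolic tangents, and adding dummy parameters if needed, we may write each family as $f_i(\cS;\xi,\eta)$ with $\xi\in\Rr$ and $\eta\in\Rr^{d-1}$. For $x\in\Rr$, $\eta\in\Rr^{d-1}$, and $\epsilon>0$, define
\begin{equation}
\label{univ}
\cS_\mathrm{U}(x,\eta,\epsilon)=\frac{1}{\epsilon}\sum_{i=1}^{r}\e^{-(x-i)^2/\epsilon}\,
\tanh\left[\epsilon\,f_i\!\left(\cS;\frac{x-i}{\epsilon},\eta\right)\right]\,.
\end{equation}
This is a closed-form family. Each term has properties 1--3, and the sum is bounded by $r/\epsilon$. Now fix $i$, $\xi$, and $\eta$, set $x=i+\epsilon\xi$, and let $\epsilon\to0$. The $i$-th term is
\begin{equation}
\e^{-\epsilon\xi^2}\,\frac{\tanh\left[\epsilon f_i(\cS;\xi,\eta)\right]}{\epsilon}\ \to\ f_i(\cS;\xi,\eta)\,.
\end{equation}
Once $\epsilon|\xi|\leq1/2$, every other term is at most $\epsilon^{-1}\e^{-1/(4\epsilon)}$, which tends to zero. Thus $\cS_\mathrm{U}\to f_i$ uniformly on compact sets of $\cS$, and property 4 is inherited from the $f_i$. This proves the claim. Equation~(\ref{univ}) serves to establish existence, while Eq.~(\ref{star}) is the more convenient expression for applications.

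Whenever both bounds apply with the same $d$, the minimum is exactly $d+1$, whether or not the entropy is required to be non-singular. In each of the following cases we take $h=\cS_\mathrm{K}$ and write $z=K\cS$.

\begin{itemize}

\item {\it The full list requires three parameters.} Let all the constants in Eqs.~(\ref{T})--(\ref{LQG}) be free, including $A_0$ and $\Lambda_0$. Add also the variant of the Sharma-Mittal entropy
\begin{equation}
\label{SMT}
\widetilde{\cS}_\mathrm{SM}=\frac{1}{R}\left[\left(1+\delta\,c\,\cS^{\delta}\right)^{R/\delta}-1\right]
\end{equation}
with $c=1$, which is the case recovered explicitly in Ref.~\cite{NOF}. No entry has more than two parameters, so Eq.~(\ref{univ}) reproduces them all with three. Section~\ref{sec:3} excludes two.

\item {\it Arbitrary normalization requires four.} Suppose that every positive multiple of each of these entropies must also be reproduced. The first three derivatives of $C\,\cS_\mathrm{SM}$ at the origin are $(C,Cb_2,Cb_3)$. By Eq.~(\ref{jac}), their Jacobian with respect to $(C,R,\delta)$ is $C^2(\delta-R)$. Hence $d=3$, while Eqs.~(\ref{D}) and~(\ref{DK}) apply unchanged. This is the sense in which the entropy~(\ref{S4}) is optimal: through its free factor $\gamma$, it reproduces all multiples of the entropies~(\ref{T})--(\ref{LQG}). Even for this stronger problem, the non-singular minimum is four rather than five.

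\item {\it A free reference area in Eq.~(\ref{SMT}) requires four.} Add to the full list the entropy~(\ref{SMT}) with arbitrary $c>0$. As $\cS\to0$, its derivatives with respect to $\delta$, $c$, and $R$ behave as nonzero multiples of $\cS^\delta\ln\cS$, $\cS^\delta$, and $\cS^{2\delta}$. They are independent, so $d=3$. For this entropy,
\begin{equation}
g\equiv\frac{\cS y''}{y'}=\delta-1+(R-\delta)\,v\,,\qquad
v=\frac{\delta c\,\cS^\delta}{1+\delta c\,\cS^\delta}\,,\qquad \cS v'=\delta\,v(1-v)\,.
\end{equation}
The functions $1,g,g^2,\cS g'$ are therefore linearly dependent. We take for $D$ their Wronskian, multiplied by a power of $y'$ that clears the denominators. For the Kaniadakis entropy, $g=z\tanh z$ and $\cS g'=g-g^2+z^2$. The simple pole of $g$ at $z=i\pi/2$ shows that $1,g,g^2,z^2$ are independent. Independent analytic functions have a Wronskian that does not vanish identically, so $D[\cS_\mathrm{K}]\not\equiv0$.

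\item {\it Including the Luciano-Saridakis entropy requires five.} Add to the full list the recent proposal $y=c_1\cS^{\delta_1}+c_2\cS^{\delta_2}$ \cite{LS}, with four free positive constants. These are essential for $\delta_1\neq\delta_2$, because the functions $\cS^{\delta_i}$ and $\cS^{\delta_i}\ln\cS$ are then independent. The functions $y,\cS y',\cS^2y''$ lie in a two-dimensional space, and we take their Wronskian as $D$. For the Kaniadakis entropy they are proportional to $\sinh z$, $z\cosh z$, and $z^2\sinh z$, which are independent.

\end{itemize}

\section{Black hole thermodynamics with the minimal entropy}
\label{sec:5}

A Schwarzschild black hole of mass $M$ has $\cS=4\pi GM^2$ and Hawking temperature $T_\mathrm{H}=1/(8\pi GM)$, so that $T_\mathrm{H}\,d\cS=dM$. As explained in Ref.~\cite{NOF}, the first law with a generalized entropy then forces a change in either the temperature or the energy. If the energy is $M$, the temperature is $T_\star=T_\mathrm{H}/\cS_\star'$, which is positive by Eq.~(\ref{der}). If the temperature is $T_\mathrm{H}$, the energy is
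\begin{equation}
E_\star=\int_0^M\cS_\star'\big(4\pi Gm^2\big)\,dm
=M+\frac{4\pi G}{3}\,a_2M^3+\frac{8\pi^2G^2}{5}\,a_3M^5+\mathcal{O}(M^7)\,,
\end{equation}
where
\begin{equation}
a_2=(2\lambda-1)\sigma-\alpha\,,\qquad a_3=\sigma^2+2\alpha^2-3(2\lambda-1)\alpha\sigma\,.
\end{equation}
The cubic correction vanishes on the surface $(2\lambda-1)\sigma=\alpha$, where $a_3=\sigma^2-\alpha^2$. Both corrections vanish only for $\sigma=\alpha$ and $\lambda=1$, that is, for the Bekenstein-Hawking entropy. The mismatch between energy and mass noted in Ref.~\cite{NOF} can thus be postponed by one order, but it is not removed.

\section{Holographic cosmology with the minimal entropy}
\label{sec:6}

In a spatially flat Friedmann-Lema\^{i}tre-Robertson-Walker universe with Hubble rate $H$, the apparent horizon has $\cS=\pi/(GH^2)$ and temperature $H/2\pi$. For a conserved fluid of density $\rho$ and pressure $P$, the first law gives \cite{CaiKim,NOF,NOP}
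\begin{equation}
\label{Hdot}
\cS_\star'\,\dot H=-4\pi G(\rho+P)\,.
\end{equation}
Equation~(\ref{der}) shows that $\cS_\star'$ converges, uniformly on compact sets of $\cS>0$, in each of the limits of Sec.~\ref{sec:2}. Along the path~(\ref{path}), for example, its first term tends to $c\delta\,\cS^{\delta-1}$ and its second term tends to zero. Equation~(\ref{Hdot}) therefore reduces to the evolution equation of each of the six entropic cosmologies.

Let $\beta=\sigma/\alpha$ and $w=GH^2/(\pi\alpha)$. Integrating Eq.~(\ref{Hdot}) with $\dot\rho=-3H(\rho+P)$ yields
\begin{equation}
\label{Fried}
\mathcal{F}(H^2)\equiv\frac{\pi\alpha}{G}\left[\lambda\,I_\beta(w)+(1-\lambda)\,I_{-\beta}(w)\right]=\frac{8\pi G}{3}\rho+\frac{\Lambda}{3}\,,
\end{equation}
where $\Lambda$ is an integration constant and $I_b$ is a primitive of $w^{1-b}(1+w)^{b-1}$. For $b\neq2,3,\dots$ one may take
\begin{equation}
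I_b(w)=\frac{w^{2-b}}{2-b}\;{}_2F_1(1-b,2-b;3-b;-w)\,.
\end{equation}
Equation~(\ref{Fried}) is the usual Friedmann equation with the additional holographic density $\rho_\star=3(H^2-\mathcal F)/(8\pi G)$. Since $\cS_\star'(0)=1$, we have $\mathcal F/H^2\to1$ as $H\to\infty$ for all fixed values of the parameters. The standard expansion law, with the unmodified Newton constant, is thus recovered at high curvature.

Monotonicity also restricts the vacuum solutions. Because $d\mathcal F/d(H^2)=\cS_\star'>0$, Eq.~(\ref{Fried}) with $\rho=0$ has at most one root $H^2>0$ for a given $\Lambda$. The same holds for any entropy with property 2 and constant parameters. In particular, $I_\beta$ is strictly increasing, so its hypergeometric factor has at most one zero with $w>0$. The two de Sitter scales obtained in Ref.~\cite{NOF} from a quadratic truncation of this factor cannot both persist in the full equation.

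\section{Conclusions}
\label{sec:7}

Among closed-form families, three parameters are necessary and sufficient to generalize the Tsallis, R\'enyi, Sharma-Mittal, Barrow, Kaniadakis, and Loop Quantum Gravity entropies. The number is unchanged if the entropy must be non-singular. Equations~(\ref{star}) and~(\ref{ns}) attain it for the standard Barbero-Immirzi parameter, and Eq.~(\ref{univ}) attains it with every constant in Eqs.~(\ref{T})--(\ref{LQG}) left free. This settles in the negative the conjectures of Refs.~\cite{NOP,OP}. Four parameters become necessary if arbitrary multiples of the known entropies are also demanded, and non-singularity again costs nothing.

The lower bound rests on a rigidity property. A closed-form family with no more parameters than one of the entropies that it generalizes inherits the differential equations of that entropy, and passes them on to all its analytic limits. The same test can be applied to entropies proposed in the future. Minimality does not make the entropy unique, and the question raised in Ref.~\cite{NOF} of a physical principle that selects one remains open.

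\end{document}
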